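\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{\bf Ground states of asymptotically periodic Schr\"odinger equations with defects of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ground states of Nehari--Pankov type for
$$-\Delta u+(V_0(x)+V_1(x))u=f(x,u),\qquad u\in H^1(\R^N),$$
where $V_0$ is periodic, $0\notin\sigma(-\Delta+V_0)$, the defect $V_1$ vanishes at infinity, and $f$ is superlinear, subcritical and asymptotically periodic with $f(x,t)/|t|$ non-decreasing. Tang obtained a ground state when $V_1\le0$ is small in $L^\infty$. We replace this smallness by a necessary and sufficient spectral condition, and then treat defects beyond that threshold. We describe the set of coupling constants for which a ground state exists. We also prove existence for defects of any size, provided that they are attractive near infinity and decay no faster than an exponential rate determined by $V_0$. Examples in bounded spectral gaps show that this rate is optimal in every dimension, both when $0$ is an eigenvalue and when it is not. For compactly supported wells, ground states can fail to exist even for the pure power nonlinearity.
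\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{SP}
 -\Delta u+V(x)u=f(x,u),\qquad u\in E:=H^1(\R^N),\quad N\ge1 .
\end{equation}
Periodic means $1$-periodic in each of $x_1,\dots,x_N$. We put $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N\le2$. The following \emph{basic assumptions} are in force throughout.

\begin{itemize}
\item[(V)] $V=V_0+V_1$ with $V_0,V_1\in C(\R^N)$, $V_0$ periodic, $0\notin\sigma(-\Delta+V_0)$, and $V_1(x)\to0$ as $|x|\to\infty$.
\item[(F0)] $f$ is continuous and $|f(x,t)|\le C_0(1+|t|^{p-1})$ for some $p\in(2,2^*)$.
\item[(F1)] $f(x,t)=o(|t|)$ as $t\to0$, uniformly in $x$.
\item[(F2)] $f=f_0+f_1$, where $f_0$ is continuous and periodic in $x$, and $|f_1(x,t)|\le a(x)(|t|+|t|^{p-1})$ with $a$ continuous and $a(x)\to0$ as $|x|\to\infty$.
\item[(F3)] For a.e.\ $x$, both $F(x,t)/t^2$ and $F_0(x,t)/t^2$ tend to $\infty$ as $|t|\to\infty$.
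\item[(WN)] $t\mapsto f(x,t)/|t|$ is non-decreasing on $(-\infty,0)\cup(0,\infty)$.
\end{itemize}
Here $F,F_0,F_1$ are the primitives of $f,f_0,f_1$ in $t$ that vanish at $t=0$.

Let $\A=-\Delta+V$ and $\A_0=-\Delta+V_0$, and let $b$, $b_0$ be their bilinear forms on $E$. The energies of \eqref{SP} and of the periodic problem $\A_0u=f_0(x,u)$ are
$$
 \Phi(u)=\frac12b(u,u)-\int F(x,u),\qquad \Phi_0(u)=\frac12b_0(u,u)-\int F_0(x,u).
$$
Integrals without a domain are over $\R^N$. By Weyl's theorem, $0$ is at most an isolated eigenvalue of $\A$ of finite multiplicity. The spectral decompositions of $\A$ and $\A_0$ according to sign are written
$$
 E=E^-\oplus E^0\oplus E^+\quad (E^0=\ker\A),\qquad E=E^{\mathcal F-}\oplus E^{\mathcal F+},
$$
respectively. For a closed subspace $Y\subset E$ put
$$
 \cN_Y=\{u\in E\setminus Y:\ \Phi'(u)=0\text{ on }Y+\R u\},\qquad m_Y=\inf_{\cN_Y}\Phi .
$$
The choice $Y=E^-\oplus E^0$ gives the set of Pankov \cite{Pa} and Szulkin and Weth \cite{SW}. We denote it by $\cN$, and the corresponding infimum by $m$. A \emph{ground state} (of Nehari--Pankov type) is a solution $u\in\cN$ of \eqref{SP} with $\Phi(u)=m$. The choice $Y=E^{\mathcal F-}$ gives the set $\cN^0$ of Tang \cite{Ta}. The two sets coincide if $V_1=0$.

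For periodic $V$ and $f$, Szulkin and Weth \cite{SW} found a ground state when the monotonicity in (WN) is strict and the limit in (F3) is uniform. Tang \cite{Ta} removed both restrictions. For non-periodic $V$ he proved the following.

\begin{theorem}[\cite{Ta}]\label{T0}
Suppose that the limits in {\rm(F3)} are uniform in $x$, that $tf_1(x,t)\ge0$, that $-V_1(x)t^2+F_1(x,t)>0$ for $|x|<1+\sqrt N$ and $t\neq0$, and that
\begin{equation}\label{small}
 V_1\le0,\qquad \sup(-V_1)<\inf[\sigma(\A_0)\cap(0,\infty)].
\end{equation}
Then \eqref{SP} has a solution $u_0$ with $\Phi(u_0)=\inf_{\cN^0}\Phi>0$.
\end{theorem}

The periodic problem under (WN) is also treated in \cite{Liu,Me,PKS}, and under a local form of (F3), which we do not consider, in \cite{TCLY}. The papers \cite{LS,FM} perturb $f$ and keep $V$ periodic. Localized perturbations of $V$ are studied in \cite{BM} for positive $\A$, and in \cite{GM} for small inverse-square defects. See \cite{PI} for indefinite problems with a point interaction. The work closest to ours on large defects is that of Ev\'equoz and Weth \cite{EW}, discussed below, where $V_0$ is a positive constant.

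Our aim is to determine what happens without \eqref{small}. The first result gives the exact range in which the conclusion of Theorem \ref{T0} holds.

\begin{theorem}\label{T1}
Suppose that $-\frac12V_1(x)t^2+F_1(x,t)\ge0$ for all $(x,t)$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{SP} has a solution $u_0$ with $\Phi(u_0)=\inf_{\cN^0}\Phi>0$;
\item[\rm(ii)] $\inf_{\cN^0}\Phi>0$;
\item[\rm(iii)] $\ker(\A_0+sV_1)=\{0\}$ for every $s\in(0,1]$.
\end{itemize}
When they hold, $\inf_{\cN^0}\Phi=m$ and $u_0$ is a ground state.
\end{theorem}

Condition \eqref{small} implies (iii): test an element $u$ of the kernel with $u^{\mathcal F+}-u^{\mathcal F-}$. Thus Theorem \ref{T1} contains both theorems of \cite{Ta}, and it needs neither strict positivity on a ball nor uniformity in (F3). Condition (iii) also holds when $\|V_1\|_r$ is small for a given finite $r>\max\{1,N/2\}$, so it puts no bound on the depth of the well.

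When (iii) fails, $\cN^0$ is no longer useful, but one can still ask for a ground state. The next theorem describes the answer along the whole line of coupling constants. No sign condition is imposed on $f_1$.

\begin{theorem}\label{T2}
Let $W\ge0$ be continuous, not identically zero, and vanishing at infinity. Let $V_1=-\mu W$ with $\mu\in\R$. The set $\Sigma=\{\mu:\ker(\A_0-\mu W)\ne\{0\}\}$ is locally finite and unbounded above. For each component $(\mu',\mu'')$ of $\R\setminus\Sigma$ there is $\mu^*$ with $\mu'\le\mu^*<\mu''$ such that \eqref{SP} has a ground state for $\mu^*<\mu<\mu''$ and has none for $\mu'<\mu<\mu^*$.
\end{theorem}

We next give a condition, involving only the tail of the defect, under which there are no exceptions. Let $\Xi$ be the set of $\xi\in\R^N$ for which there is a constant $C$ with
\begin{equation}\label{Xi}
 \|e^{\xi\cdot x}\A_0^{-1}g\|_2\le C\|e^{\xi\cdot x}g\|_2\qquad\text{for all }g\in L^2(\R^N).
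\end{equation}
By duality $\Xi=-\Xi$, and by the Combes--Thomas estimate \cite{CT}, $\Xi$ contains a ball about the origin. If $V_0\equiv1$, then $\Xi$ is the open unit ball. For $\xi\in\R^N$ consider the following condition.

\begin{itemize}
\item[(T$_\xi$)] $V_1(x)\le0\le F_1(x,t)$ for all large $|x|$ and all $t$. Moreover, there are $r>0$, points $y_n$ with $|y_n|\to\infty$, and $\omega\in C(\R)$ with $\omega(t)>0$ for $t\neq0$, such that
$$-V_1(x)t^2+F_1(x,t)\ge e^{-\xi\cdot x}\omega(t)\qquad\text{for }x\in\textstyle\bigcup_nB_r(y_n),\ t\in\R .$$
\end{itemize}

\begin{theorem}\label{T3}
Equation \eqref{SP} has a ground state in each of the following cases:
\begin{itemize}
\item[\rm(a)] {\rm(T$_\xi$)} holds for some $\xi\in\Xi$;
\item[\rm(b)] {\rm(T$_\xi$)} holds for some $\xi\in2\Xi$, and $0\notin\sigma(\A)$.
\end{itemize}
\end{theorem}

Neither the size nor the sign of the defect is restricted on bounded sets. For example, (a) applies whenever $F_1\ge0$ and $V_1(x)\le-|x|^{-d}$ for large $|x|$, with any $d>0$.

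For constant $V_0>0$, autonomous $f_0$ and strict monotonicity, a result of this kind is due to Ev\'equoz and Weth \cite[Theorem 1.2]{EW}. They assume a lower bound of order $e^{-\alpha\sqrt{V_0}|x|}$ for all large $|x|$, with $\alpha<2$ if $0\notin\sigma(\A)$. If $0\in\sigma(\A)$, they also require $|f|\ge c|t|^{1+\theta}$ near $t=0$, and then reach $\alpha<\frac{2+\theta}{1+\theta}$. They allow a small negative tail of $F_1$ as well. Theorem \ref{T3} covers every periodic medium, strongly indefinite ones included, and needs the lower bound only on a sequence of balls. Under the basic assumptions, both of its ranges are optimal.

\begin{theorem}\label{T4}
Let $N\ge1$ and $j\in\{1,2\}$. There are $V$ and $f$ satisfying the basic assumptions, with $V_1\le0$, $tf_1\ge0$ and uniform limits in {\rm(F3)}, such that:
\begin{itemize}
\item[\rm(i)] $0$ lies in a bounded gap of $\sigma(\A_0)$, and $0\in\sigma(\A)$ if and only if $j=1$;
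\item[\rm(ii)] $\Xi$ is bounded, and {\rm(T$_\xi$)} holds for every $\xi\notin j\overline\Xi$;
\item[\rm(iii)] \eqref{SP} has no ground state.
\end{itemize}
\end{theorem}

An attractive well can destroy the ground state even in the simplest model.

\begin{theorem}\label{T5}
Let $N\ge1$, $2<p<2^*$, $V_0\equiv1$ and $f(x,t)=|t|^{p-2}t$. There is a continuous, compactly supported $V_1\le0$ such that $0\notin\sigma(\A)$ and \eqref{SP} has no ground state. If $N=1$, one can choose $V_1$ so that $u=0$ is the only solution.
\end{theorem}

We do not decide whether, for $N\ge2$, every attractive defect admits some nontrivial solution. For constant $V_0$, see \cite[Theorem 1.1]{EW}.

Our compactness argument is based on Tang's diagonal method \cite{Ta}. To compare energy levels belonging to different spectral subspaces we use Lemma \ref{comp}, which is a form of the dual variational principle (cf.\ \cite{AL}). We combine it with the Birman--Schwinger principle in a gap (cf.\ \cite{DH}). The use of distant translates of a ground state in Theorem \ref{T3} follows \cite{EW}.

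Section 2 contains the variational tools. Theorem \ref{T1} is proved in Section 3, Theorems \ref{T2} and \ref{T3} in Section 4, and Theorems \ref{T4} and \ref{T5} in Section 5.

\section{Preliminaries}

We write $\|\cdot\|$ for the usual norm of $E$, $B_r=B_r(0)$ and $\R^+=[0,\infty)$. The letters $c,C$ denote positive constants. Since $f_0(x,t)=\lim f(x+k,t)$ as $|k|\to\infty$ in $\Z^N$, the function $f_0$ satisfies (F0), (F1) and (WN). Hence everything in this section applies to the periodic problem too. Put
$$H(x,t)=\tfrac12tf(x,t)-F(x,t),$$
and define $H_0$ likewise. We have $tf\ge0$, $F\ge0$, and $|f(x,t)|\le\eps|t|+C_\eps|t|^{p-1}$ for each $\eps>0$.

We use the following standard consequences of elliptic regularity and unique continuation. Let $u\in E$ satisfy $|\Delta u|\le C_1(|u|+|u|^{p-1})$. Then $u$ is continuous and tends to $0$ at infinity, and $\|u\|_\infty$ is bounded in terms of $C_1$ and an upper bound for $\|u\|$. If $u\ne0$, then $u$ does not vanish identically on any ball.

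A bounded sequence $(v_n)\subset E$ is called \emph{vanishing} if $v_n(\cdot+k_n)\rightharpoonup0$ for every sequence $(k_n)\subset\Z^N$. By Lions' lemma \cite[Lemma 1.21]{Wi}, such a sequence tends to $0$ in $L^p$.

\begin{lemma}[\cite{KS,LS}]\label{link}
Let $X=X^-\oplus X^+$ be an orthogonal splitting of a separable Hilbert space, and let $J(u)=\frac12(\|u^+\|_X^2-\|u^-\|_X^2)-\psi(u)$. Assume that $\psi\in C^1(X)$ is bounded below and weakly sequentially lower semicontinuous, and that $\psi'$ is weakly sequentially continuous. Let $z\in X^+\setminus\{0\}$, $r>\rho>0$ and $Q=\{u\in X^-+\R^+z:\|u\|_X\le r\}$. If
$$\kappa:=\inf\{J(u):u\in X^+,\ \|u\|_X=\rho\}>\sup J(\partial Q),$$
then there is a sequence with $J(u_n)\to c\in[\kappa,\sup J(Q)]$ and $(1+\|u_n\|_X)\|J'(u_n)\|\to0$.
\end{lemma}

The next inequality is known \cite{SW,Liu,Ta}; we include a short proof.

\begin{lemma}\label{point}
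If $f$ satisfies {\rm(F0), (F1)} and {\rm(WN)}, then for all $x$, all $s,\tau\in\R$ and all $t\ge0$,
\begin{equation}\label{key}
 tf(x,\tau)s-F(x,s)\le\frac{t^2}2f(x,\tau)\tau+H(x,\tau).
\end{equation}
In particular $H\ge0$, and $F(x,\pm T)/T^2$ is non-decreasing in $T>0$.
\end{lemma}

\begin{proof}
The case $\tau=0$ is trivial, and by symmetry we may take $\tau>0$. Let $q=f(x,\tau)/\tau\ge0$. For $s\ge0$, (WN) gives $F(x,s)\ge F(x,\tau)+\frac q2(s^2-\tau^2)$. So the left side of \eqref{key} is at most $q(t\tau s-s^2/2)+H(x,\tau)$, and \eqref{key} follows. For $s<0$ the left side is at most $0$, which is its value at $s=0$. Taking $t=s=0$ gives $H\ge0$. Finally, $\partial_t(F/t^2)=2H/t^3$.
\end{proof}

\begin{lemma}\label{van}
If $\|u_n\|\to\infty$ and $\int F(x,u_n)\le C\|u_n\|^2$, then $v_n=u_n/\|u_n\|$ is vanishing.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $v_n(\cdot+k_n)\to v\ne0$ weakly and a.e., where $k_n$ is constant or $|k_n|\to\infty$. For a.e.\ $x$ with $v(x)\ne0$ we have $|u_n(x+k_n)|\to\infty$. By Lemma \ref{point}, for each $T>0$,
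$$
 \liminf_{n\to\infty}\frac{F(x+k_n,u_n(x+k_n))}{u_n(x+k_n)^2}\ge\lim_{n\to\infty}\min_\pm\frac{F(x+k_n,\pm T)}{T^2}.
$$
By (F2) and (F3), the right side tends to $\infty$ with $T$. Fatou's lemma gives $\|u_n\|^{-2}\int F(x,u_n)\to\infty$, a contradiction.
\end{proof}

We call a subspace $Y$ \emph{nonpositive} if $Y=Y^-\oplus Y^0$, where $Y^-$ is closed, $-b$ is coercive on $Y^-$, and $Y^0\subset\ker\A$. Its elements are written $w=w^-+w^0$. We call $Y$ \emph{admissible} if in addition $E=Y\oplus Z$, where $Z$ is closed, $b(Y,Z)=0$, and $b$ is coercive on $Z$. The space $E^-\oplus E^0$ is always admissible. For all $z,w\in E$ and $t\in\R$,
\begin{equation}\label{id}
 \Phi(tz+w)=t\,b(z,tz+w)-\frac{t^2}2b(z,z)+\frac12b(w,w)-\int F(x,tz+w).
\end{equation}
If $u\in\cN_Y$, then $\Phi(u)=\int H(x,u)\ge0$, and \eqref{key}, \eqref{id} give
\begin{equation}\label{max}
 \Phi(tu+w)\le\Phi(u)+\frac12b(w,w)\qquad(t\ge0,\ w\in Y).
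\end{equation}

\begin{lemma}\label{fibre}
Let $Y$ be nonpositive and $z\in E$.
\begin{itemize}
\item[\rm(i)] Let $z_n=z(\cdot-k_n)$ with $k_n\in\Z^N$ and $\inf_nb(z_n,z_n)>0$. If $t_n\ge0$, $w_n\in Y$ and $\Phi(t_nz_n+w_n)\ge0$, then $(t_n)$ and $(w_n)$ are bounded.
\item[\rm(ii)] If $b(z,z)>0$, then $\Phi$ attains a positive maximum on $Y+\R^+z$, at a point of $\cN_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u_n=t_nz_n+w_n$. By \eqref{id}, $t_n^2b(z_n,z_n)-b(w_n,w_n)\le2t_nb(z_n,u_n)$. Therefore
$$t_n+\|w_n^-\|\le C|b(z_n,u_n)|,$$
and it suffices to bound $u_n$. Suppose that $\|u_n\|\to\infty$ along a subsequence. Then $u_n/\|u_n\|$ is vanishing by Lemma \ref{van}, so $b(z_n,u_n)=o(\|u_n\|)$. Hence $u_n-w_n^0=o(\|u_n\|)$. The sequence $w_n^0/\|u_n\|$ then tends weakly to $0$ in a finite-dimensional space while its norm tends to $1$, which is impossible.

(ii) We have $\Phi(tz)>0$ for small $t>0$, and $\Phi\le0$ on $Y$. The map $(t,w)\mapsto\Phi(tz+w)$ is weakly sequentially upper semicontinuous on $\R^+\times Y$. By (i) it attains its maximum, necessarily with $t>0$. Such a point lies in $\cN_Y$.
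\end{proof}

The hypothesis of the following comparison lemma does not involve $Y$.

\begin{lemma}\label{comp}
Let $\tilde f$ satisfy {\rm(F0), (F1), (WN)}, with associated functions $\tilde F\le F$ and $\tilde H$. Let $u,z\in E$ and $g=\tilde f(x,u)$. If $\A z=g$ and $\int g(z-u)>0$, then $m_Y<\int\tilde H(x,u)$ for every nonpositive $Y$.
\end{lemma}

\begin{proof}
We have $b(z,z)=\int gz>\int gu\ge0$. Lemma \ref{fibre} gives $v=tz+w\in\cN_Y$ with $t>0$. By \eqref{id}, and \eqref{key} for $\tilde f$,
\[
 \Phi(v)\le\int\big[tgv-\tilde F(x,v)\big]-\frac{t^2}2\int gz\le\int\tilde H(x,u)-\frac{t^2}2\int g(z-u).\qedhere
\]
\end{proof}

Let $m_0$ denote the number $m$ for the periodic problem. Part (i) below is Tang's periodic theorem; it comes out of the same argument as part (ii).

\begin{lemma}\label{cpt}
{\rm(i)} The periodic problem has a ground state.

{\rm(ii)} If $Y$ is admissible, then $0<m_Y<\infty$. If moreover $m_Y<m_0$, then \eqref{SP} has a solution $u\in\cN_Y$ with $\Phi(u)=m_Y$.
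\end{lemma}

\begin{proof}
Let $Y$ be admissible, and write $u=u^-+u^0+u^+\in Y^-\oplus Y^0\oplus Z$.

\emph{Step 1: a diagonal sequence.} For small $\rho>0$,
$$\kappa:=\inf\{\Phi(z):z\in Z,\ b(z,z)=\rho^2\}>0.$$
By \eqref{max} and Lemma \ref{fibre}, $\kappa\le m_Y<\infty$. Choose $z_n\in\cN_Y$ with $\Phi(z_n)<m_Y+1/n$, and set $\Phi_n(u)=\Phi(u)-\frac1{2n}\|u^0\|_2^2$. For fixed $n$, apply Lemma \ref{link} to $\Phi_n$ with $X^-=Y$, $X^+=Z$, $z=z_n^+$, $\psi=\int F(x,\cdot)$, and the equivalent norm
$$\|u\|_X^2=b(u^+,u^+)-b(u^-,u^-)+\tfrac1n\|u^0\|_2^2.$$
For large $r$, Lemma \ref{fibre}(i) gives $\Phi_n\le\Phi\le0$ on $\partial Q$. By \eqref{max}, $\Phi_n\le\Phi(z_n)$ on $Q$. Hence there is $u_n$ with
$$\kappa-\tfrac1n\le\Phi_n(u_n)\le m_Y+\tfrac2n,\qquad(1+\|u_n\|)\|\Phi_n'(u_n)\|\le\tfrac1n .$$
Along a subsequence, therefore,
\begin{equation}\label{Hc}
 \int H(x,u_n)\to c_*\in[\kappa,m_Y],\qquad 2\int F(x,u_n)\le\int f(x,u_n)u_n\le C\|u_n\|^2+1.
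\end{equation}

\emph{Step 2: boundedness.} Suppose that $\|u_n\|\to\infty$. Then $v_n=u_n/\|u_n\|$ is vanishing. Define $\phi_n\in E$ by $b_0(\phi_n,\cdot)=(v_n,\cdot)_{H^1}$. The map $v_n\mapsto\phi_n$ is bounded, linear, and commutes with integer translations, so $(\phi_n)$ is vanishing too. Since $b(v_n,\phi_n)=1+\int V_1v_n\phi_n\to1$, testing $\Phi_n'(u_n)$ with $\phi_n$ gives
$$\|u_n\|^{-1}\int f(x,u_n)\phi_n\to1.$$
Fix $R>0$ and integrate \eqref{key} with $\tau=u_n$, $t=1/\|u_n\|$, $s=R\phi_n$. By \eqref{Hc},
$$R+o(1)\le\int F(x,R\phi_n)+C=C+o(1),$$
with $C$ independent of $R$. This is false for large $R$.

\emph{Step 3: passage to the limit.} Now $(u_n)$ is bounded and $\Phi'(u_n)\to0$. We may assume that $u_n\to u$ weakly and a.e. Then $\Phi'(u)=0$, and $\Phi(u)=\int H(x,u)\le m_Y$ by Fatou's lemma. If $u\notin Y$, then $u\in\cN_Y$ and $\Phi(u)=m_Y$.

If $u\in Y$, then $0\le\int f(x,u)u=b(u,u)\le0$, so $H(x,u)=0$. Suppose that $u_n-u$ is vanishing. Then $u_n\to u$ in $L^p$. Together with $0\le H(x,t)\le\eps t^2+C_\eps|t|^p$, this gives $\int H(x,u_n)\to0$, contrary to \eqref{Hc}. So, along a subsequence, $u_n(\cdot+k_n)\to v\neq0$ weakly and a.e., with $k_n\in\Z^N$ and $|k_n|\to\infty$. By (V) and (F2), $\Phi_0'(v)=0$. By Fatou's lemma, $\Phi_0(v)=\int H_0(x,v)\le m_Y$. Since $b_0(v,v)\ge0$, we have $v\notin E^{\mathcal F-}$, and thus
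$$m_0\le\Phi_0(v)\le m_Y.$$
This proves (ii). For the periodic problem itself, with $Y=E^{\mathcal F-}$, either $u$ or $v$ is a ground state, which proves (i).
\end{proof}

\section{The case without eigenvalue crossing}

In this section $Y=E^{\mathcal F-}$, so that $\cN_Y=\cN^0$, and we assume that
$$P(x,t):=-\tfrac12V_1(x)t^2+F_1(x,t)\ge0.$$
Then $\Phi\le\Phi_0$. Since $F_1=o(t^2)$ as $t\to0$, also $V_1\le0$. For $0\le s\le1$ let $b_s$ be the form of $\A_0+sV_1$. We have $b\le b_s\le b_0$ as quadratic forms, so $-b_s$ is coercive on $Y$. In particular $Y$ is nonpositive.

By the Lax--Milgram lemma there are bounded operators $L_s:E^{\mathcal F+}\to Y$, norm-continuous in $s$, with $b_s(u+L_su,Y)=0$. Thus
$$E=Y\oplus Z_s,\qquad Z_s:=(I+L_s)E^{\mathcal F+}=\{z:b_s(z,Y)=0\}.$$

\begin{lemma}\label{schur}
If condition {\rm(iii)} of Theorem \ref{T1} holds, then $Y$ is admissible. If it fails, then $b(z,z)\le0$ for some $z\in Z_1\setminus\{0\}$.
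\end{lemma}

\begin{proof}
Assume (iii). As a map $E\to E^*$, $b_s$ is an injective compact perturbation of the isomorphism $b_0$, hence an isomorphism. The splitting $Y\oplus Z_s$ is $b_s$-orthogonal. So the self-adjoint operator $S_s$ on $E^{\mathcal F+}$ that represents $b_s(u+L_su,v+L_sv)$ is invertible. It is norm-continuous in $s$, and $S_0$ is positive definite. Hence $S_1$ is positive definite, that is, $b$ is coercive on $Z_1$.

Now let $0\ne u\in\ker(\A_0+sV_1)$. Then $u\notin Y$, so its $Z_1$-component $z=u+w$, where $w\in Y$, is not zero. Moreover $b(z,z)\le b_s(z,z)=b_s(w,w)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (i) implies (ii).

\emph{(ii) implies (iii).} Suppose that (iii) fails. The form $b$ takes positive values on $E$, and therefore on $Z_1$. Join a vector of $Z_1$ on which it is positive to the vector of Lemma \ref{schur} by a segment. This segment misses $0$. On it we find $z_n\to z\ne0$ with $0<b(z_n,z_n)\to0$. Let $u_n=t_nz_n+w_n\in\cN^0$ be given by Lemma \ref{fibre}(ii). Then
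\begin{equation}\label{zero}
 0<\Phi(u_n)=\frac{t_n^2}2b(z_n,z_n)+\frac12b(w_n,w_n)-\int F(x,u_n).
\end{equation}
Hence $w_n/t_n\to0$ and $u_n/t_n\to z$. If $t_n\to\infty$ along a subsequence, then $\|u_n\|\to\infty$ and $u_n/\|u_n\|\to z/\|z\|$, contrary to Lemma \ref{van}. So $(t_n)$ is bounded, and \eqref{zero} gives $\Phi(u_n)\to0$. Thus (ii) fails.

\emph{(iii) implies (i).} The space $Y$ is admissible, so $m_Y>0$. Let $v$ be a ground state of the periodic problem. Lemma \ref{fibre}(ii), applied to the $Z_1$-component of $v$, gives $u=tv+w\in\cN^0$ with $t>0$ and $w\in Y$. By \eqref{max} for $\Phi_0$,
\begin{equation}\label{chain}
 m_Y\le\Phi(u)\le\Phi_0(u)\le m_0+\tfrac12b_0(w,w)\le m_0 .
\end{equation}
If $m_Y<m_0$, then (i) follows from Lemma \ref{cpt}.

Otherwise equality holds throughout \eqref{chain}. Then $w=0$ and $P(x,u)=0$ a.e. Also, \eqref{key} for $f_0$ is an equality at $\tau=v(x)$, $s=u(x)$, for a.e.\ $x$. So $s=u(x)$ minimizes $P(x,s)$ and maximizes $tf_0(x,v(x))s-F_0(x,s)$. Differentiating in $s$, we get
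$$V_1u=f_1(x,u),\qquad tf_0(x,v)=f_0(x,u).$$
Hence $\A u=t\A_0v+V_1u=f(x,u)$, and (i) holds with $u_0=u$.

Finally, a solution lying in $E^-\oplus E^0$ has zero energy, so $u_0\in\cN$ and $m\le m_Y\le m_0$. If $m<m_Y$, Lemma \ref{cpt} would give a nontrivial solution of energy $m$. This is impossible, because all nontrivial solutions lie in $\cN^0$.
\end{proof}

\section{The general case}

From now on $Y=E^-\oplus E^0$. Let $v$ be a ground state of the periodic problem. For $k_n\in\Z^N$ with $|k_n|\to\infty$, put
$$v_n=v(\cdot-k_n),\qquad g_n=f_0(x,v_n)=\A_0v_n.$$
Since $v$ is bounded, $|g_n|\le C|v_n|$. Also $b(v_n,v_n)\to b_0(v,v)\ge2m_0>0$. For large $n$, let $u_n=t_nv_n+w_n\in\cN$ be given by Lemma \ref{fibre}(ii).

\begin{lemma}\label{test}
The sequences $(t_n)$, $(1/t_n)$ and $(w_n)$ are bounded, and for every $R>0$
\begin{equation}\label{est}
 m\le m_0+\frac{t_n^2}2\int V_1v_n^2+t_n\int V_1v_nw_n+\frac12b(w_n,w_n)
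 +t_n\int_{B_R}g_nu_n-\int_{|x|\ge R}F_1(x,u_n).
\end{equation}
In particular $m\le m_0$.
\end{lemma}

\begin{proof}
Lemma \ref{fibre}(i) bounds $t_n$ and $w_n$. By \eqref{id}, $0<m\le\Phi(u_n)\le t_nb(v_n,u_n)\le Ct_n$. Since $\A v_n=g_n+V_1v_n$, identity \eqref{id} also gives
$$
 \Phi(u_n)=\int\Big[t_ng_nu_n-F(x,u_n)-\frac{t_n^2}2g_nv_n\Big]+\frac{t_n^2}2\int V_1v_n^2+t_n\int V_1v_nw_n+\frac12b(w_n,w_n).
$$
In $B_R$ we bound the bracket by $t_ng_nu_n$. Outside $B_R$ we bound it by $H_0(x,v_n)-F_1(x,u_n)$, using \eqref{key}. As $H_0\ge0$ and $\int H_0(x,v_n)=m_0$, we obtain \eqref{est}. Letting $n\to\infty$ gives $m\le m_0+C\sup_{|x|\ge R}a(x)$, and $R$ is arbitrary.
\end{proof}

We recall the Birman--Schwinger formula. Let $W$ be as in Theorem \ref{T2}. The operator $\B=W^{1/2}\A_0^{-1}W^{1/2}$ is compact and self-adjoint on $L^2$. The map $\varphi\mapsto W^{1/2}\varphi$ is an isomorphism of $\ker(\A_0-\mu W)$ onto $\ker(I-\mu\B)$. Thus $\Sigma$ consists of the reciprocals of the nonzero eigenvalues of $\B$, and is locally finite.

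Let $\mu\notin\Sigma$, $g\in L^2$, $u=(\A_0-\mu W)^{-1}g$ and $\zeta=W^{1/2}\A_0^{-1}g$. From $u=\A_0^{-1}(g+\mu Wu)$ we get $(I-\mu\B)W^{1/2}u=\zeta$, and hence
\begin{equation}\label{BS}
 \Theta_g(\mu):=\int g\,(\A_0-\mu W)^{-1}g=\int g\,\A_0^{-1}g+\mu\big((I-\mu\B)^{-1}\zeta,\zeta\big)_{L^2}.
\end{equation}
Each function $\mu\mapsto\mu/(1-\mu\beta)$ has derivative $(1-\mu\beta)^{-2}$. So if $\zeta\ne0$, then $\Theta_g$ is strictly increasing on each component of $\R\setminus\Sigma$. We also note that
\begin{equation}\label{res}
 \lambda\,(\zeta,W^{1/2}\varphi)_{L^2}=\int g\varphi\qquad\text{for }\varphi\in\ker(\A_0-\lambda W).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\psi\ne0$ be smooth and supported in a sufficiently small closed ball on which $W>0$. For $\phi=W^{-1/2}\A_0\psi$ we have $(\B\phi,\phi)_{L^2}=b_0(\psi,\psi)>0$. So $\B$ has infinitely many positive eigenvalues, and $\Sigma$ is unbounded above. Write $m(\mu)$ for $m$. It remains to prove two claims.

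\emph{A ground state exists for $\mu<\mu''$ close to $\mu''$.} Take $0\ne\varphi\in\ker(\A_0-\mu''W)$. By (F3) there are $x_0$ and $T>0$ with $\varphi(x_0)\ne0$ and $f(x_0,T)>0$. Choose $u\in C_c^\infty$ with $0\le u\le T=u(x_0)$, supported in a ball so small that $\varphi$ has no zero there and $\int H(x,u)<m_0$. For $g=f(x,u)$ we have $\int g\varphi\ne0$. By \eqref{BS} and \eqref{res}, $\Theta_g(\mu)\to+\infty$ as $\mu\uparrow\mu''$. Lemma \ref{comp} then gives $m(\mu)<m_0$ for $\mu$ close to $\mu''$, and Lemma \ref{cpt} applies.

\emph{If a ground state $u$ exists at $\mu\in(\mu',\mu'')$, then one exists at each $\nu\in(\mu,\mu'')$.} Let $g=f(x,u)\in L^2$. By unique continuation $W^{1/2}u\ne0$, so $\zeta\ne0$. Hence $\Theta_g(\nu)>\Theta_g(\mu)=\int gu$. By Lemmas \ref{comp} and \ref{test},
$$m(\nu)<\int H(x,u)=m(\mu)\le m_0,$$
and Lemma \ref{cpt} applies again.
\end{proof}

\begin{lemma}\label{decay}
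Let $u\in E$ solve $\A_0u=qu$, where $q\in L^\infty$ tends to $0$ at infinity. Then $e^{\pm\xi\cdot x}u\in L^2$ for all $\xi\in\Xi$. In particular this holds for $v$ and for all elements of $E^0$.
\end{lemma}

\begin{proof}
Let $q_R=q\mathbf 1_{\{|x|\ge R\}}$, so that $u=\A_0^{-1}((q-q_R)u)+\A_0^{-1}(q_Ru)$. By \eqref{Xi}, the first term lies in $X=L^2((1+e^{2\xi\cdot x})dx)$. For large $R$, the operator $\A_0^{-1}q_R$ is a contraction on both $L^2$ and $X$. The Neumann series shows that $u\in X$. The same argument applies to $-\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{cpt} and \ref{test}, it suffices to exclude $m=m_0$. Suppose that $m=m_0$. Passing to a subsequence, choose $k_n\in\Z^N$ with $y_n-k_n\to y_0$, and use these $k_n$ in Lemma \ref{test}. We may assume that $t_n\to t_*>0$. Fix $R$ such that $V_1\le0\le F_1$ for $|x|\ge R$, and put
$$\delta_n=e^{-\xi\cdot k_n},\qquad d_n=\int|V_1|v_n^2 .$$
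Taking $t=1$ and $x=y_n$ in (T$_\xi$) shows that $\delta_n\to0$.

By Lemma \ref{decay}, $e^{-\xi\cdot x}v\in L^2$ in case (a), and $e^{-\xi\cdot x/2}v\in L^2$ in case (b). In both cases $\int_{B_{R'}}v_n^2=o(\delta_n)$ for every fixed $R'$. Splitting the integrals at $|x|=R'$ and using $V_1\to0$, we obtain
\begin{equation}\label{e1}
 \int V_1v_n^2=-d_n+o(\delta_n),\qquad \|V_1v_n\|_2^2+\int_{B_R}v_n^2=o(\delta_n+d_n).
\end{equation}

Next, the terms of \eqref{est} that are linear in $w_n^0$ are $o(\delta_n)$. In case (b) they are absent. In case (a) we have $\|g_n\|_{L^2(B_R)}=o(\delta_n)$. Moreover, $b(v_n,\varphi)=0$ for $\varphi\in E^0$, so
$$
 \Big|\int V_1v_n\varphi\Big|=\Big|\int g_n\varphi\Big|\le C\delta_n\int\big|e^{-\xi\cdot(x-k_n)}v(x-k_n)\big|\,\big|e^{\xi\cdot x}\varphi(x)\big|\,dx=o(\delta_n).
$$
This suffices, since $(w_n^0)$ is bounded and $\dim E^0<\infty$.

By \eqref{e1} and Young's inequality, the terms that are linear in $w_n^-$ are at most $-\frac14b(w_n,w_n)+o(\delta_n+d_n)$. So \eqref{est} with $m=m_0$ yields
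\begin{equation}\label{e2}
 d_n+\|w_n^-\|^2+\int_{|x|\ge R}F_1(x,u_n)=o(\delta_n),
\end{equation}
where all three terms are nonnegative.

In particular $w_n^-\to0$. Since $(w_n^0)$ is relatively compact, $u_n(\cdot+k_n)\to t_*v$ in $L^2_{\rm loc}$. By unique continuation, $v$ does not vanish identically on $B_{r/2}(y_0)$. By Egorov's theorem, after passing to a subsequence, there is a set $D\subset B_{r/2}(y_0)$ of positive measure on which $|v|\ge c$ and the convergence is uniform. For large $n$, the set $D+k_n$ lies in $B_r(y_n)\setminus B_R$, and on it $c\le|u_n|\le C$ and $|u_n|\le C|v_n|$. Hence (T$_\xi$) gives
$$
 c\,\delta_n\le\int_{D+k_n}\big[|V_1|u_n^2+F_1(x,u_n)\big]\le Cd_n+\int_{|x|\ge R}F_1(x,u_n).
$$
This contradicts \eqref{e2}.
\end{proof}

\section{Cases of nonexistence}

By Lemma \ref{test}, it is enough to construct problems having no solution $u\in\cN$ with $\Phi(u)\le m_0$. We write $t_\pm=\max\{\pm t,0\}$, and $G(x,y)$ for the kernel of $\A_0^{-1}$.

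\begin{lemma}\label{green}
For each $N\ge1$ there are a smooth periodic $V_0$ with $0$ in a bounded gap of $\sigma(\A_0)$, a norm $\gamma$ on $\R^N$, and $\delta\in(0,\frac14)$ with the following properties, where $\Gamma(x)=(1+|x|)^{-(N-1)/2}e^{-\gamma(x)}$:
\begin{itemize}
\item[\rm(i)] $G>0$ on $\overline B_\delta\times\overline B_\delta$;
\item[\rm(ii)] $|G(x,y)|\le C\Gamma(x-y)$ for large $|x-y|$;
\item[\rm(iii)] $G(x,y)\ge c\Gamma(x-y)$ for large $|x-y|$ with $x,y\in\overline B_\delta+2\Z^N$.
\end{itemize}
\end{lemma}

\begin{proof}
For the operator $-d^2/ds^2+\Lambda(1-\cos2\pi s)$, the length of the first band tends to $0$ and that of the first bounded gap tends to $\infty$ as $\Lambda\to\infty$ \cite{Ha}. In one dimension, the bottom of the spectrum and the ends of open gaps are simple, nondegenerate extrema of band functions \cite{Ea}.

Let $N=1$, and subtract a constant so that $0$ lies in the first bounded gap. Then $G(x,y)=\psi_1(x)\psi_2(y)$ for $x\le y$, where $\psi_1,\psi_2$ are real Floquet solutions with multipliers $-e^{\gamma_0}$ and $-e^{-\gamma_0}$, and $\gamma_0>0$. They have zeros, all simple, and no common zero. So $G(x,x)$ changes sign. Translate so that $G(0,0)>0$. The lemma follows with $\gamma(x)=\gamma_0|x|$.

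For $N\ge2$ we use the following theorem of Kha, Kuchment and Raich \cite[Theorem 2.11]{KKR}. Let $\lambda_0$ be the upper end of a spectral gap of $-\Delta+U$, with $U$ smooth and periodic. Suppose that $\lambda_0$ is attained by only one band function, and only at one quasimomentum $k_0$ modulo $2\pi\Z^N$. Suppose also that $k_0\in\{0,\pi\}^N$ and that the Hessian there is positive definite. Then for $\lambda<\lambda_0$ close to $\lambda_0$, the kernel of $(-\Delta+U-\lambda)^{-1}$ equals
$$
 \frac{e^{-\gamma(x-y)}}{|x-y|^{(N-1)/2}}\left[\alpha(s)\,e^{ik_0\cdot(x-y)}\,
 \frac{\phi_{k_0+i\beta_s}(x)\,\overline{\phi_{k_0-i\beta_s}(y)}}{(\phi_{k_0+i\beta_s},\phi_{k_0-i\beta_s})_{L^2([0,1]^N)}}+o(1)\right]
$$
uniformly as $|x-y|\to\infty$. Here $s=(x-y)/|x-y|$, and $\alpha$ is positive and continuous on the unit sphere. The function $\gamma$ is the support function of a symmetric convex body, which contains the vectors $\beta_s$ and shrinks to $\{0\}$ as $\lambda\uparrow\lambda_0$. The periodic Bloch eigenfunction $\phi_k$ depends analytically on $k$ near $k_0$.

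Take $U=\sum_i\Lambda_i(1-\cos2\pi x_i)$, with $\Lambda_1$ large and $\Lambda_2=\dots=\Lambda_N$ much larger. Let $\lambda_0$ be the bottom of the second band in $x_1$ plus the bottoms of the first bands in $x_2,\dots,x_N$. By separation of variables, $\lambda_0$ is the upper end of a bounded gap, and the hypotheses hold with $k_0=(\pi,0,\dots,0)$. Translate so that $\phi_{k_0}(0)\ne0$, and put $V_0=U-\lambda$. Then (ii) holds. If $\lambda_0-\lambda$ and $\delta$ are small and $x,y\in\overline B_\delta+2\Z^N$, the factor multiplying $\alpha(s)$ is close to $|\phi_{k_0}(0)|^2/\|\phi_{k_0}\|_{L^2([0,1]^N)}^2>0$. This gives (iii). Finally, $G(x,y)\to+\infty$ as $|x-y|\to0$, which gives (i) for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $V_0$ from Lemma \ref{green}. Note that $\Gamma$ is even and
\begin{equation}\label{sub}
 \Gamma(x)\Gamma(y)\le\Gamma(x-y)\le\Gamma(y)/\Gamma(x).
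\end{equation}
Fix an even integer $L$ so large that (ii) and (iii) of the lemma hold for $|x-y|\ge L-1$. Our example will have period $2L$. A dilation reduces the period to $1$ and preserves all the assertions. Put
$$D=\overline B_\delta+2L\Z^N,\qquad\Omega=B_\delta+(L,0,\dots,0)+2L\Z^N.$$
Choose continuous $2L$-periodic functions $q,\chi:\R^N\to[0,1]$ with $\{q>0\}=\Omega$, $\operatorname{supp}\chi\subset D$, and $\chi=1$ on $B_{\delta/2}$. Let $\chi_0=\chi\mathbf 1_{B_\delta}$.

\emph{Step 1: a well with an eigenfunction at zero.} For small $\eta\ge0$ set
$$
 U_j=\chi\,\Gamma^j(1+|x|)^{-N-1},\qquad\varphi_\eta=(\A_0-\eta U_j)^{-1}\chi_0,\qquad W_\eta=\eta U_j+\chi_0/\varphi_\eta ,
$$
where the last term is $0$ outside $B_\delta$. By Lemma \ref{green}(i), $\varphi_0>0$ on $\overline B_\delta$. As $\eta\to0$, $\varphi_\eta\to\varphi_0$ in $L^2$ and locally uniformly. So for small $\eta$ we have $\varphi_\eta>0$ on $\overline B_\delta$, the function $W_\eta\ge0$ is continuous and vanishes at infinity, and $(\A_0-W_\eta)\varphi_\eta=0$. For $y\in\Omega$, Lemma \ref{green} and \eqref{sub} give
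$$
 \varphi_\eta(y)=\int G(y,x)(\chi_0+\eta U_j\varphi_\eta)(x)\,dx\ge\big(c-C\eta\|U_j/\Gamma\|_2\|\varphi_\eta\|_2\big)\Gamma(y)\ge\frac c2\,\Gamma(y).
$$

The kernel of $\A_0-W_0$ is one-dimensional. Indeed, let $\phi$ belong to it, and let $\tau=\min_{\overline B_\delta}\phi/\varphi_0$. Then $\psi=\phi-\tau\varphi_0$ is nonnegative on $\overline B_\delta$, has a zero there, and equals $\A_0^{-1}(W_0\psi)$. Lemma \ref{green}(i) forces $W_0\psi=0$, so $\psi=0$. Since $W_\eta\to W_0$ uniformly, the kernel of $\A_0-W_\eta$ is $\R\varphi_\eta$ for small $\eta$. Fix such an $\eta>0$ and drop the subscript.

Let $0\le g\in L^2$ vanish outside $\Omega$. Put $z=\A_0^{-1}g$ and $I_g=\int g\Gamma$. By Lemma \ref{green}(ii), \eqref{sub} and the lower bound on $\varphi$,
\begin{equation}\label{zg}
 |z|\le CI_g/\Gamma\ \text{ on }D,\qquad\int zW\varphi=\int g\varphi\ge cI_g .
\end{equation}

If $j=1$, take $V_1=-W$. If $j=2$, take $V_1=-\mu W$ with $\mu>1$ close to $1$, so that $0\notin\sigma(\A)$. In the latter case $W/\Gamma^2\in L^1$, so $\zeta=W^{1/2}z$ satisfies $\|\zeta\|_2\le CI_g$. In \eqref{BS}, separate the component of $\zeta$ along $W^{1/2}\varphi$. On the orthogonal complement, $(I-\mu\B)^{-1}$ stays bounded as $\mu\to1$. By \eqref{zg}, we can therefore fix $\mu$ so that, for all $g\neq0$ as above,
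\begin{equation}\label{rep}
 \int g\,(\A^{-1}g-z)\le\Big(C-\frac c{\mu-1}\Big)I_g^2<0 .
\end{equation}

\emph{Step 2: the nonlinearity.} Fix $p\in(2,2^*)$. With $M,M_1>0$ to be chosen, set
$$
 \tilde f(x,t)=q(x)t_+^{p-1},\qquad f_0(x,t)=\tilde f(x,t)+\operatorname{sgn}(t)(|t|-M)_+^{p-1}.
$$
Let $f_1=0$ if $j=2$, and $f_1(x,t)=-\chi_0(x)(-t-M_1)_+^{p-1}$ if $j=1$. Each summand satisfies (WN). All the assumptions of the theorem hold, and
$$pF\le tf,\qquad|f|\le3|t|^{p-1},\qquad\tilde F\le F_0,\qquad\tilde H\le H.$$
Below, constants are independent of $M$ and $M_1$ unless indicated.

Take $0\le\phi\in C_c^\infty$, $\phi\ne0$, supported in one ball of $\Omega$, and let $g=\tilde f(x,T\phi)$. By Lemma \ref{green}(i) and periodicity, $\int g\A_0^{-1}g=cT^{2p-2}$. For a fixed large $T$, this exceeds $\int g\,T\phi=CT^p$. Lemma \ref{comp}, applied to the periodic problem, gives $m_0\le C$.

\emph{Step 3: there is no ground state.} Suppose that $u\in\cN$ is a solution with $\Phi(u)\le m_0$. Then $\int f(x,u)u\le C$, and hence $\|f(x,u)\|_{p/(p-1)}\le C$. Put $g=\tilde f(x,u)$ and $z=\A_0^{-1}g$. We shall show that, for suitable $M_1$ and $M$,
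\begin{equation}\label{goal}
 \int g(z-u)>0 .
\end{equation}
Lemma \ref{comp} for the periodic problem then gives $m_0<\int\tilde H(x,u)\le\Phi(u)$, a contradiction.

Let $j=2$. Since $\A$ is invertible, $\|u\|\le C$, and so $\|u\|_\infty\le C$. Choose $M$ larger than this bound. Then $\A u=g\ne0$, and \eqref{goal} follows from \eqref{rep}.

Let $j=1$. Write $u=u'+s\varphi$ with $\int u'\varphi=0$. Then $\|u'\|\le C$. Recall that $\varphi>0$ on $\Omega\cup\overline B_\delta$. From $\int qu_+^p\le C$ we get $s\le C$. From $\int\chi_0(-u-M_1)_+^p\le C$ we get $s\ge-C(1+M_1)$. Thus $\|u\|_\infty\le C(M_1)$, and we choose $M>C(M_1)$. Then
$$\A u=g+g_1,\qquad g_1=f_1(x,u)\le0,$$
where $g_1$ is supported in $\overline B_\delta$ and $\|g_1\|_1\le C$.

We have $\int(g+g_1)\varphi=0$, and $g+g_1\ne0$ because $u\notin E^0$. So $g$ and $g_1$ are both nonzero. In particular $\|u\|_\infty>M_1$. Since $\|u\|_\infty$ is controlled by $\|u\|$ and $s\le C$, it follows that $s\to-\infty$ as $M_1\to\infty$, uniformly in $u$. Finally $\A_0(u-z)=g_1+Wu$. Using \eqref{zg} and $W/\Gamma\in L^2$, we obtain for large $M_1$
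$$
 \int g(u-z)=\int z(g_1+Wu')+s\int zW\varphi\le(C+cs)I_g<0 .
$$
This proves \eqref{goal}, and with it assertions (i) and (iii) of the theorem.

\emph{Step 4: the set $\Xi$.} Let $K=\{\xi:\xi\cdot x\le\gamma(x)\text{ for all }x\}$, a convex body. If $\xi\notin jK$, there is $\theta\in2L\Z^N$ with $\xi\cdot\theta>j\gamma(\theta)$. Since $-V_1\ge\eta U_j$, condition (T$_\xi$) holds with $r=\delta/2$, $\omega(t)=t^2$ and $y_n=n\theta$ for large $n$. By Step 3 and Theorem \ref{T3}, it follows that $\Xi\subset K$.

Conversely, let $Q_k=k+[0,1)^N$. By Lemma \ref{green}(ii) and the boundedness of $\A_0^{-1}$, the operator $\mathbf 1_{Q_k}\A_0^{-1}\mathbf 1_{Q_l}$ has norm at most $Ce^{-\gamma(k-l)}$ for all $k,l\in\Z^N$. Young's inequality on $\Z^N$ shows that $\Xi$ contains the interior of $K$. Thus $\overline\Xi=K$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
\emph{The case $N=1$.} Let $V_1\le0$ be continuous and supported in $[0,\eps]$, with $\int V_1=-3$. Let $u\ne0$ be a solution. Outside $(0,\eps)$ we have $(u')^2=u^2-\frac2p|u|^p$. So at $0$ and at $\eps$,
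$$|u'|\le|u|\le(p/2)^{1/(p-2)}.$$
In particular $u(0)\ne0$, by uniqueness for the initial value problem. As long as $|u|\le2|u(0)|$ on $[0,x]\subset[0,\eps]$, the equation gives $|u'(x)|\le C|u(0)|$. Hence, for small $\eps$, $u=(1+O(\eps))u(0)$ on $[0,\eps]$. Integrating the equation gives
$$u'(\eps)-u'(0)=(-3+O(\eps))u(0).$$
But the left side has modulus at most $(2+O(\eps))|u(0)|$, a contradiction for small $\eps$. The same argument for the linear equation shows that $\ker\A=\{0\}$.

\emph{The case $N\ge2$.} Fix $0\le h\in C_c(B_1)$ with $h\ne0$, and let
$$\lambda(\eps)=\inf\Big\{\int\big(|\nabla\phi|^2+\eps^2\phi^2\big):\ \phi\in E,\ \int h\phi^2=1\Big\},\qquad\lambda_*=\lim_{\eps\to0}\lambda(\eps).$$
If $N=2$, then $\lambda_*=0$. If $N\ge3$, then $\lambda_*$ is the minimum of $\int|\nabla\phi|^2$ over $\phi\in D^{1,2}(\R^N)$ with $\int h\phi^2=1$, and nonnegative minimizers are positive everywhere. In both cases $-\Delta-\lambda_*h$ is coercive on $H^1_0(B_3)$.

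Take $\eps_n\to0$ and $V_1=-\lambda_n\eps_n^{-2}h(x/\eps_n)$, where $\lambda_n\in(\lambda(\eps_n),\lambda(\eps_n)+1/n)$ is chosen so that $0\notin\sigma(\A)$. This is possible because $\Sigma$ is locally finite. The lowest eigenvalue of $\A$ is then negative. Testing \eqref{SP} with its positive eigenfunction shows that every nontrivial solution changes sign.

Suppose that for infinitely many $n$ there is a ground state $u=u_n$. Let $S=\inf_{\phi\ne0}\|\phi\|^2/\|\phi\|_p^2$. Since $\Phi(u)\le m_0=(\frac12-\frac1p)S^{p/(p-2)}$,
\begin{equation}\label{mass}
 \|u_+\|_p^p+\|u_-\|_p^p\le S^{p/(p-2)} .
\end{equation}
We may assume that $\|u_+\|_p\le\|u_-\|_p$. Then $\|u_+\|_p^p\le\theta\|u_+\|^2$ with $\theta=2^{-(p-2)/p}<1$. Testing the equation with $u_+$ gives $(1-\theta)\|u_+\|^2\le\int|V_1|u_+^2$. Let $U_n=c_nu_n(\eps_n\cdot)$, with $c_n>0$ chosen so that $\int h(U_n)_+^2=1$. Then
$$
 \int|\nabla(U_n)_+|^2\le\frac{\lambda_n}{1-\theta},\qquad-\Delta U_n=P_nU_n,\qquad P_n=\lambda_nh+\eps_n^2\big(|u_n(\eps_n\cdot)|^{p-2}-1\big).
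$$
By \eqref{mass}, $P_n\to\lambda_*h$ in $L^r_{\rm loc}$, where $r=p/(p-2)>N/2$.

By Poincar\'e's inequality, a subsequence of $(U_n)_+$ converges weakly in $H^1_{\rm loc}$ to some $\phi\ge0$ with $\int h\phi^2=1$. The functions $(U_n)_+$ are subsolutions, so they are uniformly bounded on $B_3$, and $-\Delta\phi\le\lambda_*h\phi$. If $N=2$, then $\phi$ is constant. If $N\ge3$, then $\phi\in D^{1,2}$, and testing with $\phi$ shows that it is a minimizer. In both cases $\phi$ is continuous and positive.

For large $n$, let $\psi_n$ solve $-\Delta\psi_n=P_n\psi_n$ in $B_3$ with $\psi_n=1$ on $\partial B_3$. By coercivity and elliptic estimates, $\psi_n$ converges uniformly to a function that is at least $1$. So for a fixed large $C$, the function $C\psi_n-U_n$ is a nonnegative solution in $B_3$. It is uniformly bounded at the points of $B_1$ where $U_n>0$, and such points exist. By Harnack's inequality, $U_n$ is uniformly bounded on $B_2$. A subsequence therefore converges uniformly on $\overline B_1$, and the positive part of the limit is $\phi>0$.

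Thus $u_n>0$ on the support of $V_1$ for large $n$. Testing the equation with $u_-$ now gives $\|u_-\|^2=\|u_-\|_p^p$. Hence $\|u_-\|_p^p\ge S^{p/(p-2)}$, which contradicts \eqref{mass} because $u_+\neq0$.
\end{proof}

\end{document}
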